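\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}

\newcommand{\df}[1]{\mathrm{df}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reducing snarks with colouring defect 3]{A short proof of the
reduction theorem for snarks with colouring defect 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A snark has colouring defect $3$ if three of its perfect matchings cover
all but three edges. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
\v{S}koviera showed that such a snark reduces to a snark of defect $3$
which is nontrivial, or is obtained from a nontrivial snark of larger
defect by inflating a vertex of a suitable $5$-cycle to a triangle. We
give a short self-contained proof. It rests on the fact that three
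alternate edges of the core hexagon are each the only zero of a
$\mathbb{Z}_2\times\mathbb{Z}_2$-flow. This allows all small cuts and
short circuits to be removed by a single operation, which never touches
the hexagon.
\end{abstract}
\subjclass[2020]{05C15 (Primary) 05C75 (Secondary)}
\maketitle

\section{Introduction}

\noindent The colour classes of a $3$-edge-coloured cubic graph are three
perfect matchings that miss no edge. In a \emph{snark}, a $2$-connected
cubic graph without such a colouring, any three perfect matchings miss
some edges. The least number of edges missed in a graph $G$ is its
\emph{colouring defect}, or just \emph{defect}, written $\df{G}$. This
invariant is due to Steffen~\cite{S}, who showed that it is at least $3$
for snarks and that a snark attaining the bound has a $6$-cycle.

A snark is \emph{nontrivial} if it has girth at least $5$ and is
cyclically $4$-edge-connected. Classical operations reduce any snark to a
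nontrivial one, but they may change the defect. In particular, a snark of
defect $3$ may have an \emph{essential} triangle, one whose contraction
raises the defect. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
\v{S}koviera \cite[Theorem~5.1]{KMNS} proved that every snark $G$ of
defect $3$ reduces to a snark $G'$ of defect $3$ which is nontrivial, or
becomes nontrivial when one essential triangle is contracted. They also
determined where such a triangle can occur \cite[Theorem~5.2]{KMNS}. We
reprove these results as Theorems~\ref{thm:reduction}
and~\ref{thm:essential}.

The proof in \cite{KMNS} follows a flow with values in the Fano plane
through triangles, $2$-cuts, $3$-cuts, and quadrilaterals in turn,
excluding the unwanted configurations by individual recolourings. A
further case analysis shows that contracting the last triangle creates no
quadrilateral. The sequel \cite{KMNS2} quotes these lemmas, and we know of
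no other proof.

Our argument uses $\mathbb{Z}_2\times\mathbb{Z}_2$-flows instead. Defect
$3$ means that some flow reads $0,1,0,2,0,3$ along a hexagon and has no
other zeros. Adding $1$, $2$, or $3$ along the hexagon leaves a single
zero, so a vertex set whose deletion leaves an uncolourable graph spans
none of the three nonzero edges of the hexagon. A special case of this
observation occurs in the proof of \cite[Theorem~5.2]{KMNS}; for the
general link between vertex deletion and flows see \cite{MS,NS}. Our point
is that it replaces all the case analyses just mentioned. We also look for
small cuts and short circuits only \emph{after} contracting the triangle,
so the contracted graph needs no separate treatment.

One clause needs a comment. The statement in \cite{KMNS} adds that the
triangle of $G'$ is essential in $G$ too, although the proof there deals
with $G'$ only. We prove this clause whenever $G$ has an essential
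triangle at all. Without that proviso it is false for the reductions
performed in \cite{KMNS}; see Remark~\ref{rem:clause}.

Section~\ref{sec:prelim} fixes the terminology, and
Section~\ref{sec:flows} translates defect $3$ into flows. The reduction
step is set up in Section~\ref{sec:reduction}, and the two theorems are
proved in Section~\ref{sec:main}. These proofs use no result of
\cite{KMNS} or \cite{KMNS2}. Section~\ref{sec:remarks} returns to the
clause above.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are finite and may have parallel edges. A cubic graph is
$2$-connected exactly when it is connected and bridgeless, and then it has
no loops. For a vertex set or subgraph $X$, the edges with exactly one end
in $X$ form the cut $\delta(X)$. Cyclic $4$-edge-connectivity means that
no cut with at most three edges has a circuit on each side.

A \emph{colouring} is a proper edge-colouring by the nonzero elements
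$1,2,3$ of $\mathbb{Z}_2\times\mathbb{Z}_2$. A \emph{flow} assigns
elements of this group to the edges so that the sum at every vertex is
$0$; its \emph{zeros} are the edges of value $0$. Three nonzero elements
sum to $0$ exactly when they are distinct, so the colourings of a cubic
graph are its flows without zeros. Adding a constant along a circuit turns
a flow into a flow. If the values sum to $0$ at every vertex of $X$, then
they sum to $0$ on $\delta(X)$; this is the \emph{Parity Lemma}. Thus a
flow vanishes on every bridge, and nonzero values on a cut of size $2$,
$3$, or $4$ have the form $aa$, $123$, or $aabb$, respectively, where
$a=b$ is allowed.

Following \cite{NS}, a vertex set $X$ of a snark $G$ is \emph{removable}
if $G-X$ is uncolourable. A subgraph is removable if its vertex set is.
Subsets of removable sets are removable. A colouring of $G-X$ can always
be extended to $\delta(X)$ so as to be proper at the vertices outside $X$.
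We shall repeatedly use the following evident fact.
\begin{itemize}
\item[$(*)$] If all zeros of some flow have both ends in $X$, then $X$ is
non-removable.
\end{itemize}

Let $X$ be removable. A \emph{reduction along} $\delta(X)$ keeps $G-X$
with the dangling edges of $\delta(X)$ and extends it to a snark by using
at most $|X|$ new vertices. We shall only join the dangling edges in
pairs, or attach three of them to one new vertex. We say that $G$
\emph{reduces} to $G'$ if a possibly empty sequence of reductions leads
from $G$ to $G'$.

A triangle $T$ of a snark $G$ is induced, since $G$ is bridgeless. Every
flow on $G$ restricts to a flow on the contracted graph $G/T$, and every
colouring of $G/T$ extends to $G$. Hence $G/T$ is a snark. Likewise,
inflating a vertex $v$ of a snark $K$ to a triangle gives a snark, denoted
by $K^v$.

The rest of this section is folklore. Let $Q$ be a circuit in a snark $G$.
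The \emph{spoke} at a vertex of $Q$ is its edge not in $Q$; a chord is a
spoke at both ends.

\begin{lemma}\label{lem:four}
If $Q$ is non-removable, then $G-E(Q)$ is colourable. Every colouring of
$G-E(Q)$ extends to a flow on $G$ that takes all four values on $Q$.
\end{lemma}

\begin{proof}
Extend a colouring of $G-V(Q)$ to $\delta(Q)$ and colour the chords
arbitrarily; this colours $G-E(Q)$. In any colouring of $G-E(Q)$ the spoke
colours, one for each vertex of $Q$, sum to $0$ by the Parity Lemma. So
the colouring extends around $Q$ to a flow. If a value were missing on
$Q$, adding it along $Q$ would colour $G$.
\end{proof}

In a colouring of $G-E(Q)$, a maximal path in colours $a,b$ that starts at
a vertex of $Q$ ends at another vertex of $Q$. Interchanging $a$ and $b$
on it, a \emph{Kempe switch}, gives a colouring in which the spoke colour
has changed at exactly these two vertices.

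\begin{lemma}\label{lem:short}
A snark has no non-removable circuit of length at most $4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, such a circuit $Q$ has length $4$, and every
colouring of $G-E(Q)$ extends to a flow with four distinct values on $Q$.
These values sum to $0$, so the spoke colours always read $a,b,a,b$ with
$a\ne b$. A Kempe switch in colours $a,b$ destroys this pattern.
\end{proof}

\section{Hexagonal flows and the defect of a snark}\label{sec:flows}

\noindent Call a flow \emph{hexagonal} if it reads $0,1,0,2,0,3$ along
some $6$-cycle $C$, in one of the two directions, and has no zeros outside
$C$. We call $C$ its \emph{core}. The zeros are the \emph{uncovered}
edges, and the other three edges of $C$ are \emph{doubly covered}. Each
spoke of $C$ has the same value as the doubly covered edge next to it.

The next proposition, which explains these names, is a flow version of
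\cite[Corollary~2.5]{S} and \cite[Theorem~3.3]{KMNS}.

\begin{proposition}\label{prop:hex}
A snark $G$ has $\df{G}\ge3$, with equality if and only if it has a
hexagonal flow.
\end{proposition}

\begin{proof}
Suppose that perfect matchings $M_1,M_2,M_3$ miss exactly $\df{G}\le3$
edges. If an edge $uv$ were in all three, the other edges at $u$ and $v$
would be missed. As at most three edges are missed, one of these would be
parallel to $uv$, and putting it into $M_1$ in place of $uv$ would leave
fewer edges missed. So no edge is in all three matchings. The edges lying
in none or in two of them therefore form disjoint circuits, on which the
two kinds alternate.

Give each edge $e$ the sum of the colours $i$ with $e\in M_i$. This is a
flow, and its zeros are the missed edges. One of our circuits carries all
four values, for otherwise adding an absent value along each circuit would
colour $G$. That circuit has at least three nonzero edges, hence at least
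three zeros. So $\df{G}=3$ and the flow is hexagonal.

Conversely, given a hexagonal flow with core $C$, let $M_i$ consist of the
edges outside $C$ with value $i$ and the edges of $C$ with value neither
$0$ nor $i$. Each $M_i$ is a perfect matching, and together they miss only
the three zeros.
\end{proof}

The following lemma is the key to the proof.

\begin{lemma}\label{lem:key}
In a snark with a hexagonal flow, no removable set contains both ends of a
doubly covered edge.
\end{lemma}

\begin{proof}
Add the value of that edge along the core. The edge becomes the only zero,
and $(*)$ applies.
\end{proof}

\section{Reduction to nontrivial snarks}\label{sec:reduction}

\noindent One notion covers both small cuts and short circuits. A
\emph{pocket} of a snark $G$ is a nonempty removable set $X$ such that
$|\delta(X)|\le4$ and every vertex of the induced subgraph $G[X]$ has
valency at least $2$.

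\begin{lemma}\label{lem:exists}
A snark without pockets is nontrivial.
\end{lemma}

\begin{proof}
The vertices of a circuit of length at most $4$ form a pocket, by
Lemma~\ref{lem:short}. Suppose that a cut with two or three edges has a
circuit on each side. If both sides were colourable, the Parity Lemma
would let us match their colourings on the cut by permuting colours. So
one side $X$ is removable. Repeatedly discard from $X$ any vertex of
valency at most $1$ in $G[X]$. This decreases $|\delta(X)|$ and destroys
no circuit of $G[X]$, so we end with a pocket.
\end{proof}

In the remainder of this section, $G$ is a snark with a hexagonal flow
whose core is $C$.

\begin{lemma}\label{lem:pocket}
If a pocket $X$ meets $C$, then $X\cap V(C)=\{x,y\}$ for an uncovered edge
$xy$. The spokes at $x$ and $y$ end in $Y=X-\{x,y\}$, and
$|\delta(Y)|=|\delta(X)|$.
\end{lemma}

\begin{proof}
At any vertex of $X\cap V(C)$ the doubly covered edge leaves $X$, by
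Lemma~\ref{lem:key}. So the uncovered edge and the spoke at that vertex
both lie in $G[X]$. Any two uncovered edges are joined by a doubly covered
one, so $G[X]$ contains just one uncovered edge $xy$, and
$X\cap V(C)=\{x,y\}$. The spokes at $x$ and $y$ have different values, so
they are distinct and end in $Y$. They replace two doubly covered edges
when we pass from $\delta(X)$ to $\delta(Y)$.
\end{proof}

A triangle is a pocket. Hence a triangle meeting $C$ consists of an
uncovered edge and the spokes at its ends. The next lemma and its proof
follow \cite[Lemma~4.1]{KMNS}.

\begin{lemma}\label{lem:triangle}
At most one triangle meets $C$, and every essential triangle does.
\end{lemma}

\begin{proof}
Two triangles meeting $C$ would use different uncovered edges, and would
be disjoint because $G$ is cubic. Contracting both gives a snark in which
$C$ is a $4$-cycle containing all zeros of the inherited flow. This
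contradicts $(*)$ and Lemma~\ref{lem:short}. If a triangle $T$ avoids $C$,
then $G/T$ inherits a hexagonal flow, so $\df{G/T}=3$.
\end{proof}

We come to the reduction step. As in \cite{KMNS}, the flow values decide
how the dangling edges are joined.

\begin{lemma}\label{lem:step}
Let $Y$ be a removable set with $|Y|\ge2$ and $|\delta(Y)|\le4$ that
avoids $C$ and any triangle meeting $C$. Then $G$ has a reduction, along a
cut of size at most $4$, to a smaller snark which has a hexagonal flow
with core $C$ and retains any triangle meeting $C$.
\end{lemma}

\begin{proof}
Let $H$ be the component of $G-Y$ containing $C$; it also contains any
triangle meeting $C$. The flow colours the other components, so $H$ is
uncolourable. The cut $\delta(H)\subseteq\delta(Y)$ has no zeros, so its
values are $aa$, $123$, or $aabb$. Keep $H$ with these dangling edges.
Join them in pairs of equal value or, in the case $123$, attach them to a
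new vertex.

The resulting cubic graph is connected, uncolourable, and smaller than
$G$, and it inherits a hexagonal flow with core $C$. All zeros of this
flow lie on a circuit, so there is no bridge. Hence the graph is a snark.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:reduction}
Every snark $G$ with $\df{G}=3$ reduces, along cuts of size at most $4$,
to a snark $G'$ with $\df{G'}=3$ such that either
\begin{enumerate}[{\rm (i)}]
\item $G'$ is nontrivial, or
\item $G'=K^v$ for a vertex $v$ of a nontrivial snark $K$ with
$\df{K}\ge4$.
\end{enumerate}
In case {\rm (ii)} the triangle of $G'$ is essential in $G'$, and if $G$
has an essential triangle, then it is this same triangle.
\end{theorem}

\begin{proof}
Take a hexagonal flow on $G$ with core $C$, and apply Lemma~\ref{lem:step}
as long as possible. We reach a snark $G^*$ of defect $3$ that has a
hexagonal flow with core $C$. If a triangle $T$ of $G^*$ meets $C$, let
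$K=G^*/T$ and let $v$ be the contracted vertex. Otherwise let $K=G^*$, and
ignore the references to $T$ and $v$ below.

We claim that $K$ is nontrivial. If not, it has a pocket $X$ by
Lemma~\ref{lem:exists}. Suppose that $v\in X$. Then $X'=(X-v)\cup V(T)$ is
removable in $G^*$, because $G^*-X'=K-X$. Two of the three edges at $v$
are doubly covered, and at least two of the three lie in $K[X]$. So $X'$
contains both ends of a doubly covered edge, contrary to
Lemma~\ref{lem:key}.

Thus $X$ avoids $T$. By the Parity Lemma, a colouring of $G^*-X$ would
yield one of $K-X$, so $X$ is also a pocket of $G^*$. The set $Y=X-V(C)$
is removable and avoids $C$ and $T$, and $|\delta(Y)|\le4$ by
Lemma~\ref{lem:pocket}. Since Lemma~\ref{lem:step} no longer applies,
$|Y|\le1$. A pocket has at least two vertices, so $X$ meets $C$, and
Lemma~\ref{lem:pocket} shows that $X$ spans a triangle. This triangle
meets $C$ and is not $T$, which contradicts Lemma~\ref{lem:triangle} or
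the choice of $K$. The claim is proved.

If $\df{K}=3$, take $G'=K$, which is either $G^*$ or its reduction along
$\delta(T)$. Otherwise $\df{K}\ge4$ by Proposition~\ref{prop:hex}, so $T$
exists and is essential in $G'=G^*=K^v$. Finally, an essential triangle of
$G$ meets $C$ and is therefore retained at every step, so it equals $T$ by
Lemma~\ref{lem:triangle}.
\end{proof}

It remains to describe the vertices $v$ that can occur in case (ii). We
need a known property of pentagons (see \cite[Section~6]{NS}, and
\cite{B} for the work of K\'aszonyi and Bradley), which we prove for
completeness. Let $D=u_0u_1u_2u_3u_4$ be a $5$-cycle, with indices modulo
$5$. A flow is \emph{centred at} $u_i$ if it has no zeros outside $D$ and
reads $a,0,b,0,c$ along $u_iu_{i+1}\ldots u_{i+4}u_i$, where
$\{a,b,c\}=\{1,2,3\}$.

\begin{lemma}\label{lem:pentagon}
If $D$ is a non-removable $5$-cycle of a snark $K$, then there is a flow
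centred at each vertex of $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, $K-E(D)$ is colourable, and each of its
colourings extends to a flow with all four values on $D$. The repeated
value lies on nonadjacent edges, as spokes are nonzero. Adding it along
$D$ gives a flow centred at some $u_i$. The spokes at $u_i,\dots,u_{i+4}$
then have colours $b,a,b,b,c$. So in every colouring of $K-E(D)$, the two
spoke colours that occur only once sit at the two neighbours of the
centre on $D$.

Make a Kempe switch in colours $a,b$ starting at $u_{i+1}$. Afterwards $a$
occurs only at the other end of the path, which is $u_i$, $u_{i+2}$, or
$u_{i+3}$, and $c$ occurs only at $u_{i+4}$. These two vertices are not
consecutive on $D$, so the path ends at $u_{i+2}$ and the new centre is
$u_{i+3}$. Repeating this, we reach all five vertices.
\end{proof}

A \emph{cluster of $5$-cycles} is a maximal connected union of $5$-cycles.
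It is \emph{heavy} if, for each of its edges $e$, the cubic graph
$K\sim e$ obtained by deleting $e$ and suppressing the $2$-valent vertices
is colourable. A colouring of $K\sim e$ is the same as a flow on $K$ whose
only zero is $e$. The next theorem is \cite[Theorem~5.2]{KMNS}, without
the assumption that $K$ is nontrivial, as in \cite[Corollary~3.6]{KMNS2}.

\begin{theorem}\label{thm:essential}
For a vertex $v$ of a snark $K$ with $\df{K}\ge4$, the following are
equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\df{K^v}=3$;
\item $v$ lies on a non-removable $5$-cycle;
\item $v$ lies in a heavy cluster of $5$-cycles.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): The new triangle is essential, so it shares an
uncovered edge with the core of a hexagonal flow on $K^v$. In $K$ the core
becomes a $5$-cycle through $v$ that contains all zeros of the inherited
flow. Apply $(*)$.

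(ii) $\Rightarrow$ (i): Take a flow centred at $v$, reading $a,0,b,0,c$
along the $5$-cycle. In $K^v$ an edge of the triangle completes the
$5$-cycle to a hexagon. Give this edge the value $0$, and give the other
two edges of the triangle the values $a$ and $c$ forced at its ends. As
$a+c=b$ is the value of the spoke at $v$, we obtain a hexagonal flow.

(ii) $\Leftrightarrow$ (iii): Let $e$ be an edge of a $5$-cycle $D$. If
$K\sim e$ is colourable, then $D$ is non-removable by $(*)$. If $D$ is
non-removable, take a flow centred at an end of $e$ and add the value of
$e$ along $D$. Then $e$ is the only zero, so $K\sim e$ is colourable. In a
cubic graph, circuits with a common vertex have a common edge. Hence a
cluster is heavy if one of its $5$-cycles is non-removable, and all
$5$-cycles of a heavy cluster are non-removable.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}\label{rem:clause}
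We explain the proviso in the last sentence of
Theorem~\ref{thm:reduction}. Let $K$ be the nontrivial snark of order $34$
and defect $4$ from \cite[Example~5.4]{KMNS}, which has a heavy cluster on
ten vertices. In this cluster choose a $5$-cycle $D$, a vertex $v$ on $D$,
and a vertex $u$ off $D$. Let $G$ arise by inflating both $u$ and $v$.

The proof of Theorem~\ref{thm:essential} gives a hexagonal flow on $K^v$
whose core avoids $u$. It extends to $G$, so $\df{G}=3$. Since also
$\df{K^u}=\df{K^v}=3$, neither triangle of $G$ is essential. The graph $G$
has no quadrilateral, and its only cycle-separating cuts with at most
three edges surround the two triangles. The reductions performed in
\cite{KMNS} therefore lead only to $K^u$, $K^v$, and $K$. They must end in
case~(ii), with a triangle that is essential in $G'$ but not in $G$.

We do not decide whether reductions along other cuts can always bring a
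snark of defect $3$ without essential triangles to case~(i). The proof in
\cite{KMNS} does not address that question either.
\end{remark}

\end{document}
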